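\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\bm}{\bar m}
\title{Limiting Distributions for the Number of Records and $k$-Cuts in Arbitrary Split Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\emph{We find the asymptotic distribution of the number of random records, and more generally of the $k$-cut number, in every split tree with finite branch factor. Infinite branch factors are allowed under a moment condition. The proportion of cuts per vertex has weakly 1-stable fluctuations in the non-lattice case, and explicit infinitely divisible subsequential limits in the lattice case. This removes all three assumptions from Holmgren's theorem, which concerns $k=1$, and extends it to every $k$. We also give a necessary and sufficient condition for replacing the number of vertices by its mean, and verify it for the classical examples, including all tries and digital search trees. An example with infinite branch factor shows that the condition can fail, and that then no deterministic centring works.}
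\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Let $T$ be a finite rooted tree and let $k\ge1$. Repeatedly pick a uniformly random vertex of the current tree and cut it. A vertex that has been cut $k$ times is deleted together with its descendants, and the procedure ends when the root is deleted. The total number $K$ of cuts is the \emph{$k$-cut number} of Cai, Devroye, Holmgren and Skerman \cite{CDHS}. In the edge version one cuts edges until the root is isolated. The case $k=1$ is due to Meir and Moon \cite{MM}. In that case $K$ is distributed as the number of \emph{records}: vertices whose label, in an i.i.d.\ continuous labelling, is smaller than the labels of all their ancestors \cite{J06}.

We take $T$ to be one of Devroye's split trees \cite{Dev}. The parameters are a branch factor $2\le b\le\infty$, integers $s\ge1$, $0\le s_0\le s$ and $s_1\ge0$ with $bs_1\le s+1-s_0$ (so $s_1=0$ if $b=\infty$), and a random probability vector $\mathcal V=(V_i)$ with $b$ components. Each vertex $v$ of the infinite $b$-ary tree carries an independent copy $\mathcal V_v=(V_{v,i})$ of $\mathcal V$.

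\textbf{Construction of the tree.} Balls enter at the root one at a time. At an internal vertex $v$ a ball moves to child $i$ with probability $V_{v,i}$, and it stops at the first vertex that is not internal. A vertex that comes to hold $s+1$ balls becomes internal. It keeps $s_0$ balls, gives $s_1$ to each child, and sends the others independently to children chosen according to its split vector. This rule is reapplied as long as some vertex holds too many balls.

After $n$ balls have been inserted, let $n_v$ be the number of balls at or below $v$. The split tree $T^n$ consists of the vertices with $n_v>0$, and $v$ is internal exactly when $n_v>s$. We also use the equivalent recursive description \cite{Dev,BH}: if $n_v>s$, the children of $v$ receive
\begin{equation}\label{mult}
\mathrm{Mult}(n_v-s_0-bs_1;\mathcal V_v)+(s_1,s_1,\dots)
\end{equation}
balls, and given these numbers their subtrees are independent split trees.

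Throughout the paper we assume only that
\begin{equation}\label{standing}
\Pp(\max_iV_i=1)<1,\qquad \E\sum_iV_i^\beta<\infty\quad\text{for some }\beta\in[\tfrac12,1).
\end{equation}
The first condition excludes a degenerate case, and the second is automatic when $b<\infty$. Define a random variable $Y\ge0$ by
\[
\E f(Y)=\E\sum_iV_if(-\ln V_i),
\]
and put $\mu=\E Y>0$ and $\sigma^2=\Var\,Y$. We say that $Y$ is \emph{lattice with span $a$} if $a>0$ is the largest number with $Y\in a\mathbb Z$ a.s., and \emph{non-lattice} if there is no such number. We write $d(v)$ for the depth of $v$, $N$ for the number of vertices of $T^n$, and $\Upsilon=\sum_{v\in T^n}d(v)$.

\subsection{Earlier Results for Split Trees}

Janson \cite{J04} found the limit laws of $K$ for $k=1$ in complete binary trees, and Holmgren treated binary search trees \cite{H10} and then split trees \cite{H11}. The main theorem of \cite{H11} gives a weakly 1-stable limit for $k=1$ and $b<\infty$ under three assumptions:
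\begin{itemize}
\item[(A1)] $Y$ is non-lattice, and a.s.\ no $V_i$ equals $0$ or $1$;
\item[(A2)] the depths of the balls have expected sum $\mu^{-1}n\ln n+\varsigma n+o(n)$;
\item[(A3)] $\E N=\alpha n+O(n/\ln^{1+\epsilon}n)$ for some $\epsilon>0$.
\end{itemize}
Remark 1.1 of \cite{H11} suggests that the limit law should survive without (A2) and (A3), with a centring built from $\E N$.

Broutin and Holmgren \cite{BH} proved that (A1) implies (A2). Assumption (A3) has remained. It is also needed in the work of Berzunza, Cai and Holmgren \cite{BCHperc} on the number of vertices in the giant percolation cluster. For general split trees with $b<\infty$ it is known that $\E N/n$ is asymptotically constant or periodic in $\ln n$, and that $\Var\,N=o(n^2)$; see Holmgren \cite{H12} and Holmgren, Ischebeck and Janson \cite{HIJ}. For tries, the error term in $\E N$ depends on Diophantine properties of the split vector \cite{FRV}.

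For $k\ge2$, Cai and Holmgren \cite{CH} found the limit laws in complete binary trees and raised the corresponding question for split trees. To our knowledge, the best result there is the law of large numbers in \cite{BCHcut}. For random recursive trees and $k=1$, a 1-stable limit was proved in \cite{DIMR,IM}.

\subsection{The Main Theorems}

Fix $k\ge1$ and define
\[
p(t)=e^{-t}\sum_{j<k}\frac{t^j}{j!},\qquad \psi(y)=\int_0^\infty p(t)^y\,dt,
\]
\[
\kappa(y)=\frac1{\Gamma(1+1/k)}\int_y^\infty z^{1/k-1}e^{-z}\,dz,\qquad B_k=\frac12-\frac{(2k+1)\sigma^2}{2k\mu^2}.
\]
Note that $\int_0^\infty\kappa=1$ and $\kappa(y)=O(e^{-y})$. Let $\bm=\E\Upsilon/\E N$; we will see that $\bm\sim\mu^{-1}\ln n$. The normalized number of cuts is
\begin{equation}\label{Xn}
X_n=\frac{K/N-\psi(\bm)}{|\psi'(\bm)|}-\frac{\ln\bm}{\mu}.
\end{equation}

\begin{thm}\label{main}
Consider any split tree satisfying \eqref{standing}, any $k\ge1$, and either the vertex or the edge version of $K$. Let $n\to\infty$.

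\textup{(i)} If $Y$ is non-lattice, then $X_n\stackrel d\to-W$, where $W$ is weakly 1-stable with
\[
\E e^{itW}=\exp\Big(-\frac{\pi|t|}{2\mu}-\frac{it\ln|t|}{\mu}+itB_k+\frac{it}\mu\Big(1-\gamma-\int_0^\infty\kappa\ln\kappa\Big)\Big)
\]
and $\gamma$ is Euler's constant.

\textup{(ii)} If $Y$ is lattice with span $a$, and the fractional part of $a^{-1}\ln(\mu^{-1}\ln n)$ tends to $\vartheta\in[0,1]$, then $X_n\stackrel d\to-W$, where, with $u_j=e^{(\vartheta+j)a}$,
\begin{multline*}
\E e^{itW}=\exp\Big(itB_k+\frac{ita}{\mu}\big(\vartheta-\tfrac12\big)\\
+\frac a\mu\sum_{j\in\mathbb Z}\frac1{u_j}\int_0^\infty\big(e^{itu_j\kappa(y)}-1-itu_j\kappa(y)\one[j<0]\big)\,dy\Big).
\end{multline*}
In both cases the convergence also holds given the tree, in the sense that $\E(e^{itX_n}\mid T^n)\stackrel p\to\E e^{-itW}$ for every $t$.
\end{thm}

Let $X_n^*$ be defined by \eqref{Xn} with $\E N$ in place of $N$, so that the normalization is deterministic.

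\begin{thm}\label{determ}
Assume \eqref{standing}. Then $\Var\,N=o(n^2/\ln n)$. The variables $X_n^*$ have the limit distributions of Theorem \ref{main} if and only if
\begin{equation}\label{conc}
N-\E N=o_p(n/\ln n).
\end{equation}
Each of the following conditions implies \eqref{conc}:
\begin{itemize}
\item[\textup{(a)}] $\E N=\alpha n+o(n/\sqrt{\ln n})$ for some constant $\alpha$;
\item[\textup{(b)}] $Y$ is lattice;
\item[\textup{(c)}] $\mathcal V$ is deterministic up to the order of its components;
\item[\textup{(d)}] $|1-\E e^{itY}|\ge c|t|^{-A}$ for some $c,A>0$ and all $|t|\ge1$.
\end{itemize}
Under \textup{(d)} we even have $\E N=\alpha n+O(n/\ln^rn)$ for every $r$.
\end{thm}

These two theorems show that $K-\psi(\bm)\E N=o_p\big(n(\ln n)^{-1/2-1/k}\big)$ in every split tree. The stable fluctuations have the smaller order $n(\ln n)^{-1-1/k}$. The next theorem shows that the first bound is best possible, so $N$ cannot in general be removed from \eqref{Xn}.

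\begin{thm}\label{counter}
Let $\varepsilon_n\to0$. There are a constant $c>0$ and a split tree with $b=\infty$, satisfying \eqref{standing} and \textup{(A1)}, such that for every $k$
\[
\inf_{y\in\mathbb R}\Pp\big(|K-y|>\varepsilon_n\,n(\ln n)^{-1/2-1/k}\big)\ge c
\]
for infinitely many $n$.
\end{thm}

\begin{rem}
For $k=1$ we have $\psi(y)=1/y$ and $\kappa(y)=e^{-y}$, so
\[
X_n=\bm^2K/N-\bm-\mu^{-1}\ln\bm,\qquad \int_0^\infty\kappa\ln\kappa=-1.
\]
Under (A1)--(A3), $\bm=\mu^{-1}\ln n+\zeta/\alpha+o(1)$ for the constant $\zeta$ of \cite{H11}. Theorem \ref{determ}(a) then gives the main theorem of that paper, with the $\zeta$-term of the centring equal to $-\zeta n/(\mu^{-2}\ln^2n)$ as in the proof there.
\end{rem}

\begin{rem}
Condition (c) covers all tries and digital search trees. Condition (d) holds if $Y$ has an absolutely continuous component, as it does for $m$-ary search trees, quadtrees, median-of-$(2j+1)$ trees and simplex trees. It also holds if $Y$ has two atoms whose ratio is irrational and not a Liouville number. If $s=s_0=1$, then $N=n$ and \eqref{conc} is trivial. By Janson \cite{J19}, this last case includes random recursive trees and linear preferential attachment trees, for which $e^{-Y}$ has a beta distribution and \eqref{standing} holds. For recursive trees $\mu=\sigma=1$ and $\bm=\ln n+\gamma-1+o(1)$, and $k=1$ gives the limit of \cite{DIMR,IM}.
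\end{rem}

\begin{rem}
Theorem \ref{determ} confirms the limit law suggested in \cite[Remark 1.1]{H11}, with our centring, whenever \eqref{conc} holds. Theorem \ref{counter} refutes its analogue for $b=\infty$. We do not know whether \eqref{conc} can fail for finite $b$. Such a tree would need a random split vector and a non-lattice $Y$ that violates (d). Theorem \ref{main} applies to it in any case.
\end{rem}

\begin{rem}
The reduction to independent variables at depth $O(\ln\ln n)$ is the strategy of \cite{J04}, and the use of renewal theory follows \cite{H11,H12,BH}. The Poisson clocks are those of \cite{CDHS}. Replacing the number of cuts by its compensator is a known device for cut-trees, see \cite{BM}. What allows us to drop (A3) is Lemma \ref{variance}. It applies the projection inequality familiar from the Efron--Stein inequality \cite{ES} along the paths of the tree, and gains a factor $\ln n$ in variance estimates.
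\end{rem}

\subsection{Subtree Sizes and Renewal Theory}

For a vertex $v$ of the infinite tree, let $M_v$ be the product of the split components along the path from the root to $v$, and let $Y_v=-\ln M_v$. Vertices with $M_v=0$ are omitted from sums weighted by $M_v$. Let $(S_j)$ be a random walk with $S_0=0$ and steps distributed as $Y$. Then
\[
\sum_{d(v)=j}M_v=1,\qquad \E\sum_{d(v)=j}M_vf(Y_v)=\E f(S_j).
\]
By \eqref{standing}, $\E e^{(1-\beta)Y}<\infty$ and $\varrho:=\E\sum_iV_i^2=\E e^{-Y}<1$.

Given all split vectors, we have in the stochastic order
\begin{equation}\label{binom}
(n_v-s_1)_+\le\Bin(n,M_v),\qquad n_v\ge\Bin(n,M_v)-(s+1)d(v);
\end{equation}
compare \cite{Dev,HIJ}. Both bounds follow from \eqref{mult} by induction on $d(v)$, since $s_1\le s_0+bs_1\le s+1$.

Let $U=\sum_{j\ge0}\Pp(S_j\in\cdot\,)$ be the renewal measure. We use the following standard facts \cite[Chapter XI]{Feller}, \cite[Chapter 2]{Gut}. The $U$-measure of unit intervals is bounded. If $f$ is piecewise continuous and $f(x)=O(e^{-c|x|})$, then $f*U$ is bounded, and as $x\to\infty$
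\begin{equation}\label{key}
f*U(x)=\begin{cases}\mu^{-1}\int f+o(1),&Y\text{ non-lattice},\\[2pt]
a\mu^{-1}\sum_{j\in\mathbb Z}f(x+ja)+O(e^{-c'x}),&Y\text{ lattice}.\end{cases}
\end{equation}
The exponential rate holds because $\sum_jU(\{ja\})w^j=1/(1-\E w^{Y/a})$ is meromorphic in a disc of radius greater than one, and its only pole in $|w|\le1$ is the simple pole $w=1$. Finally, with $\{\cdot\}$ denoting the fractional part,
\begin{equation}\label{second}
U([0,x])=\frac x\mu+\frac{\sigma^2+\mu^2}{2\mu^2}+\frac a\mu\Big(\frac12-\Big\{\frac xa\Big\}\Big)+o(1),
\end{equation}
where the third term is absent in the non-lattice case.

\section{Proofs}
\subsection{Notation and Estimates for the Tree}

We write $T=T^n$, $x=\ln n$ and $m=x/\mu$. The letters $c,C$ denote positive constants that may change from line to line. The notation $\tilde O(\cdot)$ hides a fixed power of $\ln m$, and $\|\cdot\|_r$ is the $L^r$ norm. We write $u\preceq v$ if $u$ is $v$ or an ancestor of $v$. Let $N_v$ be the number of vertices of $T$ at or below $v$. Put
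\[
L=\big\lceil 4\ln m/\ln(1/\varrho)\big\rceil,\qquad\text{so that }\varrho^L\le m^{-4}.
\]

The entropy $\mathcal H_u=-\sum_iV_{u,i}\ln V_{u,i}$ has mean $\mu$ and finite variance. Hence
\[
Q_j=\sum_{d(u)<j}M_u(1-\mathcal H_u/\mu)=\sum_{d(v)=j}M_v(j-Y_v/\mu)
\]
is a martingale that converges in $L^2$. Its limit $Q$ is the limit variable for the total path length in \cite{NR,BH}.

All the information that we need about the tree is in the following proposition, which is proved in Section \ref{treesec}.

\begin{prop}\label{tree}
As $n\to\infty$:
\begin{itemize}
\item[\textup{(i)}] $cn\le\E N\le Cn$ and $\E\sum_{v\in T}e^{c|d(v)-m|/\sqrt m}\le Cn$;
\item[\textup{(ii)}] $\Var\,N=o(n^2/m)$ and $\bm=m+o(\sqrt m)$;
\item[\textup{(iii)}] $\displaystyle\frac{\Upsilon-\bm N}{\E N}\stackrel p\to Q$ and $\displaystyle\frac1{m\,\E N}\sum_{v\in T}(d(v)-\bm)^2\stackrel p\to\frac{\sigma^2}{\mu^2}$;
\item[\textup{(iv)}] $\displaystyle\E\sum_{d(v)\le L}|N_v-M_v\E N|=\tilde O(nm^{-1/2})$ and $\displaystyle\E\sum_{d(v)>L}N_v^2=O(n^2m^{-4})$.
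\end{itemize}
\end{prop}

\subsection{Expressing the Number of Cuts as a Weighted Sum}

Give each vertex of the infinite tree an independent Poisson clock of rate one, and let $\tau_v$ be the time of its $k$th ring. Then $\Pp(\tau_v>t)=p(t)$, so the variables $\theta_v=-\ln p(\tau_v)$ are i.i.d.\ exponential with mean one. Define
\[
\eta_v=m\,\kappa(m\theta_v),\qquad Z_n=Q+\sum_{d(v)\le L}M_v(\eta_v-1).
\]

\begin{Lemma}\label{reduce}
For both versions of $K$,
\[
-X_n=Z_n+\frac{\ln m}\mu+1-\frac{(k+1)\sigma^2}{2k\mu^2}+o_p(1).
\]
\end{Lemma}

\begin{proof}
Let $t(\theta)$ be the inverse function of $-\ln p$. We have $-\ln p(t)=(1+O(t))t^k/k!$ near zero, and $t'(\theta)=(k-1)!\sum_{j<k}t^{j-k+1}/j!$. Thus $t'$ is bounded on $[1,\infty)$, and with $c_*=(k!)^{1/k}/k$,
\begin{equation}\label{tprime}
t'(\theta)=c_*\theta^{1/k-1}\big(1+O(\theta^{1/k})\big),\qquad 0<\theta\le1.
\end{equation}
It follows that for $r\ge0$ and $y\ge1$,
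\begin{equation}\label{psi}
(-1)^r\psi^{(r)}(y)=\int_0^\infty\theta^re^{-y\theta}t'(\theta)\,d\theta
=\frac{c_*\Gamma(r+1/k)}{y^{r+1/k}}\big(1+O(y^{-1/k})\big).
\end{equation}
Put $\delta=c_*\Gamma(1+1/k)m^{-1-1/k}$. Then $|\psi'(\bm)|=\delta(1+O(m^{-1/(2k)}))$ and $\psi''(\bm)\sim(1+1/k)\delta/m$.

\emph{The compensator.} We start with the vertex version. Let $\mathcal C(\theta)$ be the set of $v\in T$ with $\theta_u>\theta$ for all $u\preceq v$. This is the remaining tree at time $t(\theta)$, and $K$ counts the rings at vertices that remain just before the ring. The compensator of this count has total mass
\[
I=\int_0^\infty|\mathcal C(\theta)|\,t'(\theta)\,d\theta .
\]
The isometry for compensated Poisson integrals gives $\E(K-I)^2=\E K\le k\E N$. Hence $K=I+o_p(n\delta)$.

\emph{The conditional mean.} We have $\E(I\mid T)=\sum_{v\in T}\psi(d(v)+1)$. Expand $\psi$ to second order around $\bm$. By Proposition \ref{tree}(i), the vertices with $|d(v)-m|>m/4$ contribute a negligible amount, and the third-order remainders of the others have expected sum $O(n\delta m^{-1/2})$. Parts (ii) and (iii) therefore give
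\begin{equation}\label{condmean}
\E(I\mid T)=N\psi(\bm)-\delta\,\E N\Big(Q+1-\frac{(k+1)\sigma^2}{2k\mu^2}+o_p(1)\Big).
\end{equation}

\emph{Late times.} Let $\theta^*=(\ln m)^2/m$. The part $\theta>\theta^*$ of $I$ has mean at most
\begin{equation}\label{late}
\psi(1)\,\E\sum_{v\in T}e^{-\theta^*d(v)}\le Cn\big(e^{-\theta^*m/2}+e^{-c\sqrt m}\big)=o(n\delta).
\end{equation}

\emph{Early times.} Fix $\theta\le\theta^*$. Let $\chi_w$ be the indicator that $\theta_u>\theta$ for all strict ancestors $u$ of $w$, and put
\[
\xi_w=\one[\theta_w\le\theta]-(1-e^{-\theta}),\qquad A_w=\sum_{v\in T,\ v\succeq w}e^{-\theta(d(v)-d(w))}\le N_w.
\]
Telescoping the product $\prod_{u\preceq v}\one[\theta_u>\theta]$ for each $v$ gives
\[
|\mathcal C(\theta)|-\E\big(|\mathcal C(\theta)|\bigm|T\big)=-\sum_w\xi_w\chi_wA_w.
\]
Given $T$, the terms are orthogonal. By Proposition \ref{tree}(iv), the sum over $d(w)>L$ has $L^2$ norm $O(nm^{-2})$. For $d(w)\le L$, the variable $\xi_w$ is independent of $\chi_w$, $T$ and the split vectors, and $\E|\xi_w|\le2\theta$. Moreover,
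\[
\E\big(|\chi_wA_w-e^{-m\theta}N_w|\bigm|T\big)\le\theta\sum_{v\in T,\ v\succeq w}\big(|d(v)-m|+2L\big).
\]
Each $v$ occurs for at most $L+1$ such $w$. Using parts (i) and (iv), we get, uniformly in $\theta\le\theta^*$,
\[
\Big\|\,|\mathcal C(\theta)|-\E\big(|\mathcal C(\theta)|\bigm|T\big)+e^{-m\theta}\,\E N\sum_{d(w)\le L}M_w\xi_w\Big\|_1=\tilde O(nm^{-3/2}).
\]
Since $t(\theta^*)=\tilde O(m^{-1/k})$, this error integrates to $o(n\delta)$.

Next,
\[
c_*\int_{\theta_w}^\infty e^{-m\theta}\theta^{1/k-1}\,d\theta=\delta\eta_w,\qquad
\E\eta_w=\int_0^\infty\kappa(y)e^{-y/m}\,dy=1+O(1/m).
\]
Together with \eqref{tprime} and $\E|\xi_w|\le2\theta$, this gives
\[
\Big\|\int_0^{\theta^*}\xi_we^{-m\theta}t'(\theta)\,d\theta-\delta(\eta_w-1)\Big\|_1=O(\delta m^{-1/k}).
\]
The weights $M_w$ with $d(w)\le L$ sum to $L+1$. Hence
\[
I-\E(I\mid T)=-\delta\,\E N\Big(\sum_{d(w)\le L}M_w(\eta_w-1)+o_p(1)\Big).
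\]
Add \eqref{condmean} and divide by $N|\psi'(\bm)|=\delta\,\E N\,(1+O_p(m^{-1/(2k)}))$. Since $Z_n=O_p(L)$, the lemma follows for vertices.

For the edge version, identify each edge with its endpoint farther from the root and ignore the clock of the root. With probability $e^{-\theta^*}\to1$, the set of remaining edges is $\mathcal C(\theta)$ without the root for all $\theta\le\theta^*$. The compensator estimate is unchanged, and \eqref{late} changes by a factor $e^{\theta^*}$. So the two versions of $K$ differ by $o_p(n\delta)$.
\end{proof}

\subsection{The Characteristic Function and Theorem \ref{main}}

Fix $t\in\mathbb R$ and define
\[
g(z)=e^{-z}\int_0^\infty\big(e^{ite^z\kappa(y)}-1-ite^z\kappa(y)\big)\,dy,\qquad R=g*U.
\]
Then $\operatorname{Re}g\le0$ and $|g(z)|\le Ce^z$. For $z\ge0$ we have $|g(z)+it|\le C(1+z)e^{-z}$. Thus \eqref{key} applies to $g_0=g+it\one_{[0,\infty)}$, and
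\begin{equation}\label{R}
R(z)=g_0*U(z)-it\,U([0,z]).
\end{equation}
Let $\mathscr G$ be the $\sigma$-field generated by $T$ and all split vectors.

\begin{Lemma}\label{cf}
$\E(e^{itZ_n}\mid\mathscr G)=e^{R(\ln m)}+o_p(1)$.
\end{Lemma}

\begin{proof}
Put $z=\ln m$. For a number $M\in(0,1]$,
\begin{align*}
\E e^{itM\eta_v}-1&=\frac1m\int_0^\infty\big(e^{itmM\kappa(y)}-1\big)e^{-y/m}\,dy\\
&=itM+Mg(z+\ln M)+O(M/m).
\end{align*}
This quantity is also $O(\min(M,z/m))$. Taking logarithms and multiplying over $d(v)\le L$, we get
\[
\E(e^{itZ_n}\mid\mathscr G)=\exp\Big(itQ+\sum_{d(v)\le L}M_vg(z-Y_v)+O(Lz/m)\Big).
\]
The corresponding terms with $d(v)>L$ have expected absolute sum $O(m\varrho^L)=o(1)$. So we may replace the sum by $\Sigma=\sum_vM_vg(z-Y_v)$, taken over all vertices. Its mean is $R(z)$.

Revealing the split vectors one generation at a time gives the orthogonal decomposition
\begin{gather*}
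\Sigma-R(z)=\sum_uM_uD_u(z),\\
D_u(z)=g(z-Y_u)+\sum_iV_{u,i}\big(R(z-Y_u+\ln V_{u,i})-R(z-Y_u)\big).
\end{gather*}
By \eqref{key}, \eqref{second} and \eqref{R}, $|R(z-y)-R(z)|\le C(1+y)$ for all $z$ and all $y\ge0$. Moreover, $R(z-y)-R(z)\to ity/\mu$ as $z\to\infty$, provided that $y\in a\mathbb Z$ in the lattice case. Hence
\[
|D_u(z)|\le C(1+\mathcal H_u),\qquad D_u(z)\to-it(1-\mathcal H_u/\mu)\quad\text{a.s.}
\]
Since $\sum_u\E M_u^2(1+\mathcal H_u)^2<\infty$, orthogonality and dominated convergence give $\Sigma-R(z)\to-itQ$ in $L^2$. This cancels the term $itQ$. As $|e^{R(z)}|\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{reduce} and \ref{cf}, with $z=\ln m$,
\[
\E(e^{-itX_n}\mid T)=\exp\Big(R(z)+\frac{itz}\mu+it-it\frac{(k+1)\sigma^2}{2k\mu^2}\Big)+o_p(1).
\]
By \eqref{second} and \eqref{R}, the exponent equals $g_0*U(z)+itB_k+o(1)$, plus $ita\mu^{-1}(\{z/a\}-\frac12)$ in the lattice case. In that case \eqref{key} gives (ii) directly.

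In the non-lattice case, $g_0*U(z)\to\mu^{-1}\int g_0$, and the substitution $u=e^z$ gives
\[
\int g_0=\int_0^\infty\!\!\int_0^\infty\big(e^{itu\kappa(y)}-1-itu\kappa(y)\one[u<1]\big)\frac{du}{u^2}\,dy.
\]
The inner integral has the classical value $-\frac\pi2|w|-iw\ln|w|+i(1-\gamma)w$, where $w=t\kappa(y)$. Integrating over $y$ gives (i).
\end{proof}

\subsection{Lemmas for the Proof of Proposition \ref{tree}}\label{treesec}

The constants in the next three lemmas depend only on $s$, on $\beta$, on an upper bound for $\E\sum_iV_i^\beta$, and on a positive lower bound for $1-\varrho$. We use this uniformity in Section \ref{countersec}.

\begin{Lemma}\label{insert}
For all $n\ge1$ and $j\ge0$, we have $N\ge n/s$, $\E N^2\le Cn^2$, and
\begin{gather}
\E\sum_{v\in T^n}e^{c|d(v)-m|/\sqrt{m+1}}\le Cn,\label{expmom}\\
\E\sum_{d(v)\ge j}n_v^2\le C(n^2\varrho^j+n).\label{squares}
\end{gather}
If $r\in\{0,1,2\}$, $|f(d)|\le(d+m+1)^r$ and $1\le i\le n$, then
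\begin{equation}\label{lip}
\Big\|\sum_{v\in T^i\setminus T^{i-1}}f(d(v))\Big\|_2\le C(m+1)^r.
\end{equation}
\end{Lemma}

\begin{proof}
No vertex holds more than $s$ balls, so $N\ge n/s$. Let $D_i$ be the depth of the first vertex on the path of ball $i$ that is not internal in $T^{i-1}$. All vertices created by ball $i$ lie in the subtree at this vertex. After the insertion this subtree is either a single vertex or a fresh copy of $T^{s+1}$, because its split vectors have not been used before. The tree $T^{s+1}$ has at most $s+1$ vertices at each depth. Its height exceeds $j$ only if all its balls reach one vertex of depth $j$, which has probability at most $\varrho^j$.

With $n_u$ referring to $T^{i-1}$, we have $\Pp(D_i>j)=\E\sum_{d(u)=j}M_u\one[n_u>s]$. We apply \eqref{binom}, using $s_1\le s$ and the inequality $\E(1+\Bin(i-1,q))^{-1}\le1/(iq)$. For $0<\theta\le1-\beta$ this gives
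\begin{align*}
\Pp(D_i>j)&\le\E\min(1,ie^{-S_j})\le i^\theta(\E e^{-\theta Y})^j,\\
\Pp(D_i\le j)&\le\E\min\big(1,C(j+1)e^{S_j}/i\big)\le\big(C(j+1)/i\big)^\theta(\E e^{\theta Y})^j.
\end{align*}
For small $\theta$ we have $\ln\E e^{\pm\theta Y}\le\pm\theta\mu+C\theta^2$. Take $\theta$ to be a small multiple of $(m+1)^{-1/2}$. Then
\[
\Pp\big(|D_i-\mu^{-1}\ln i|>y\big)\le Ce^{-cy/\sqrt{m+1}},\qquad y\ge0,\ i\le n.
\]
This proves \eqref{lip}, and the case $r=0$ gives $\E N^2\le Cn^2$. If $c$ is small enough, it also shows that the vertices created by ball $i$ contribute at most $C(n/i)^{1/2}$ to \eqref{expmom}. Summing over $i$ proves \eqref{expmom}.

Finally, put $n_v'=(n_v-s_1)_+$. Then $n_v^2\le Cn_v'(n_v'-1)+C\one[v\in T]$, and \eqref{binom} gives $\E\, n_v'(n_v'-1)\le n^2\E M_v^2$. This yields \eqref{squares}.
\end{proof}

Let $G_f(n)=\E\sum_{v\in T^n}f(d(v))$, with $G_f(0)=0$, and extend $G_f$ to $[0,\infty)$ by linear interpolation. For real $x$ and $r\in\{0,1,2\}$ put
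\[
h_r(x)=e^{-x}G_f(e^x),\qquad\text{where }f(d)=(d-x/\mu)^r.
\]
For $x\le0$ we have $h_r(x)=(-x/\mu)^r$. For $x\ge0$, \eqref{expmom} gives $|h_r(x)|\le C(1+x)^{r/2}$. We write $h=h_0$, and $G$ for $G_f$ with $f\equiv1$. Thus $\E N=G(n)=nh(\ln n)$, and $G$ is Lipschitz by \eqref{lip}.

In the next lemma $x$ is a large real number, $n=\lceil e^x\rceil$ and $m=x/\mu$. Let
\[
F_r=\sum_{v\in T^n}(d(v)-m)^r,\qquad H_{r,j}(y)=\sum_{i=0}^r\binom rih_i(x-y)(j-y/\mu)^{r-i}.
\]

\begin{Lemma}\label{transfer}
There are $\epsilon_0,c>0$ such that, with $J=\lfloor\epsilon_0x\rfloor$, we have $\Pp(S_J>x/2)\le e^{-cx}$ and, for $r\in\{0,1,2\}$,
\begin{gather}
h_r(x)=\E H_{r,j}(S_j)+O(e^{-cx}),\qquad 1\le j\le J,\label{meanrec}\\
\Big\|e^{-x}F_r-\sum_{d(v)=J}M_vH_{r,J}(Y_v)\Big\|_2=O(e^{-cx}).\label{L2}
\end{gather}
Moreover, for all $j\ge0$,
\begin{equation}\label{L1}
\E\sum_{d(v)=j}\big(|n_v-e^xM_v|+n_v^\beta\big)\le C^{j+1}e^{\beta x}.
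\end{equation}
\end{Lemma}

\begin{proof}
We have $\E|\Bin(i,q)-iq|\le\min(2iq,\sqrt{iq})\le2(iq)^\beta$. By \eqref{mult} and \eqref{standing}, the children $vi$ of $v$ therefore satisfy
\[
\E\Big(\sum_i|n_{vi}-n_vV_{v,i}|\Bigm|n_v\Big)\le Cn_v^\beta,
\]
and this also holds when $n_v\le s$. Since $n_v$ is an integer, $n_v^\beta\le2(e^xM_v)^\beta+2|n_v-e^xM_v|$. So $e_j=\E\sum_{d(v)=j}|n_v-e^xM_v|$ satisfies $e_0\le1$ and
\[
e_{j+1}\le Ce_j+Ce^{\beta x}\Big(\E\sum_iV_i^\beta\Big)^j.
\]
This proves \eqref{L1}.

Choose $\epsilon_0<1/(2\mu)$ so small that the right-hand side of \eqref{L1} is $O(e^{(1-c)x})$ for $j\le J$. Decreasing $\epsilon_0$ if necessary, Markov's inequality for $e^{(1-\beta)S_J}$ gives $\Pp(S_J>x/2)\le e^{-cx}$.

Let $\mathscr F_j$ be generated by the $\mathcal V_u$ with $d(u)<j$ and the $n_v$ with $d(v)\le j$. Put $f(d)=(d+j-m)^r$. Then
\[
\E(F_r\mid\mathscr F_j)=\sum_{v\in T,\ d(v)<j}(d(v)-m)^r+\sum_{d(v)=j}G_f(n_v),
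\]
while the binomial theorem gives $G_f(e^xM_v)=e^xM_vH_{r,j}(Y_v)$. By \eqref{lip}, $G_f$ has Lipschitz constant $O(x^2)$ on $[0,n]$. We also have $\one[v\in T]\le n_v^\beta$. Hence \eqref{L1} shows that
\[
e^{-x}\E(F_r\mid\mathscr F_j)-\sum_{d(v)=j}M_vH_{r,j}(Y_v)
\]
has $L^1$ norm $O(e^{-cx})$. Taking expectations, and using $\E F_r=e^xh_r(x)+O(x^2)$, we get \eqref{meanrec}.

The last display is also bounded by $Cx^3$, so its $L^2$ norm is exponentially small too. Given $\mathscr F_J$, the subtrees at depth $J$ are independent. By \eqref{lip} and Minkowski's inequality,
\[
\Var(F_r\mid\mathscr F_J)\le Cx^4\sum_{d(v)=J}n_v^2 .
\]
Now \eqref{squares} completes the proof of \eqref{L2}.
\end{proof}

\begin{Lemma}\label{variance}
Let $J\ge1$, and let $H$ be a function with $\|H(S_J)\|_4<\infty$. Then
\begin{gather}
\Var\Big(\sum_{d(v)=J}M_vH(Y_v)\Big)\le\frac CJ\,\|H(S_J)\|_4^2,\label{var1}\\
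\Var\big(\E(H(S_J)\mid S_j)\big)\le\frac{2j}J\,\|H(S_J)\|_2^2,\qquad j\le J/2.\label{var2}
\end{gather}
\end{Lemma}

\begin{proof}
Put $H_j(y)=\E H(y+S_{J-j})$. The centred conditional expectations of $H(y+S_{J-j})$ given each of its $J-j$ steps are projections onto mutually orthogonal subspaces, and they have equal norms. By Bessel's inequality,
\begin{equation}\label{bessel}
\Var\,H_{j+1}(y+Y)\le\frac{\E H(y+S_{J-j})^2}{J-j}.
\end{equation}
Summing over the increments of the martingale $H_j(S_j)$ gives \eqref{var2}.

The sum in \eqref{var1}, minus its mean, is the sum of the orthogonal terms
\[
M_u\sum_iV_{u,i}\big(H_{j+1}(Y_{ui})-H_j(Y_u)\big),\qquad d(u)=j<J.
\]
We apply Jensen's inequality to the sum over $i$, and then \eqref{bessel}. The terms at depth $j$ have total second moment at most
\[
\frac{\E\big(e^{-S_j}H(S_J)^2\big)}{J-j}\le\frac{\varrho^{j/2}}{J-j}\,\|H(S_J)\|_4^2,
\]
where we used Cauchy--Schwarz and $\E e^{-2Y}\le\varrho$. Summing over $j$ proves \eqref{var1}.
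\end{proof}

\begin{proof}[Proof of Proposition \ref{tree}]
Part (i) is contained in Lemma \ref{insert}. Let $J$ be as in Lemma \ref{transfer}.

\emph{The number of vertices.} The function $z(x)=h(x)-\E h(x-Y)$ is continuous and vanishes for $x\le0$. By \eqref{meanrec} with $j=1$, it is $O(e^{-cx})$. Iteration gives $h=1+z*U$. By \eqref{key}, there is a function $h_*$, constant in the non-lattice case and $a$-periodic in the lattice case, such that
\[
\Delta(x):=\sup_{y\ge x/2}|h(y)-h_*(y)|\to0.
\]
In both cases $h_*(x-S_J)=h_*(x)$ a.s. Therefore
\begin{equation}\label{flat}
\|h(x-S_J)-h(x)\|_8\le2\Delta(x)+Ce^{-cx}=o(1).
\end{equation}
Subtracting a constant from $H$ does not change the variance in \eqref{var1}. So \eqref{L2} and \eqref{var1} give
\begin{equation}\label{varN}
\Var\,N\le Cn^2\big(\Delta(x)^2/x+e^{-cx}\big)=o(n^2/m).
\end{equation}

\emph{The moments of the depths.} Put $\xi=J-S_J/\mu$. Then $\E\xi=0$, $\E\xi^2=J\sigma^2/\mu^2$ and $\|\xi\|_8=O(\sqrt x)$. The event $S_J>x/2$ makes an exponentially small contribution to every expectation below. By \eqref{meanrec} and \eqref{flat},
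\[
h_1(x)=\E\big(h(x-S_J)\xi\big)+\E h_1(x-S_J)+o(1)=\E h_1(x-S_J)+o(\sqrt x).
\]
Since $S_J/x\to\epsilon_0\mu$ in probability, the finite number $\ell=\limsup_{x\to\infty}|h_1(x)|/\sqrt x$ satisfies $\ell\le\ell\sqrt{1-\epsilon_0\mu}$. Thus $h_1(x)=o(\sqrt x)$. As $\bm-m=h_1(x)/h(x)$ for $x=\ln n$, this completes (ii).

In the same way,
\[
h_2(x)=h(x)J\sigma^2/\mu^2+\E h_2(x-S_J)+o(x).
\]
So $e(x)=h_2(x)-\sigma^2\mu^{-3}xh(x)$ satisfies $e(x)=O(x)$ and $e(x)=\E e(x-S_J)+o(x)$. The same argument gives $e(x)=o(x)$.

\emph{Part} (iii). Let $H(y)=H_{1,J}(y)-h(x)(J-y/\mu)$. Then
\[
\|H(S_J)\|_4\le\|h(x-S_J)-h(x)\|_8\|\xi\|_8+\|h_1(x-S_J)\|_4=o(\sqrt x).
\]
By \eqref{L2} and \eqref{var1}, $(F_1-\E F_1)/n-h(x)Q_J\to0$ in $L^2$. Also,
\[
\Upsilon-\bm N=F_1-\E F_1-(\bm-m)(N-\E N),
\]
and the last product is $o_p(n)$ by (ii). This proves the first claim.

Similarly, $\|H_{2,J}(S_J)\|_4=O(x)$ gives $\Var\,F_2=O(n^2x)$. Hence $F_2/(m\E N)\stackrel p\to\sigma^2/\mu^2$. By (i) and (ii), replacing $m$ by $\bm$ in $F_2$ changes it by $o_p(nm)$.

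\emph{Part} (iv). The second claim follows from $\E(N_v^2\mid n_v)\le Cn_v^2$ and \eqref{squares}. For the first, fix $j\le L$. Since $G$ is Lipschitz, $\E\sum_{d(v)=j}|N_v-M_v\E N|$ is at most
\[
\E\sum_{d(v)=j}|N_v-G(n_v)|+C\,\E\sum_{d(v)=j}|n_v-nM_v|+n\,\E|h(x-S_j)-h(x)|.
\]
Treating $n_v>\sqrt n$ and $n_v\le\sqrt n$ separately, we get from \eqref{varN} that
\[
\E\big(|N_v-G(n_v)|\bigm|n_v\big)\le Cn_vm^{-1/2}+Cn^{(1-\beta)/2}n_v^\beta .
\]
By \eqref{L1}, the first two terms are thus $O(nm^{-1/2})$. For the third, write
\[
h(x-S_j)=\E\big(h(x-S_J)\mid S_j\big)+\sum_{j\le i<J}\E\big(z(x-S_i)\mid S_j\big).
\]
The last sum has $L^1$ norm $O(e^{-cx})$. By \eqref{meanrec} and \eqref{var2}, $\E|h(x-S_j)-h(x)|=O(\sqrt{L/m})$. Summing over $j\le L$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{determ}}\label{determsec}

The variance bound is \eqref{varN}. The sequence $X_n$ is tight by Theorem \ref{main}. So \eqref{Xn} and \eqref{varN} give
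\[
X_n^*=X_n+\Xi_n+o_p(1),\qquad \Xi_n=\frac{\psi(\bm)}{|\psi'(\bm)|}\cdot\frac{N-\E N}{\E N}.
\]
Here $\psi(\bm)/|\psi'(\bm)|\sim km$ by \eqref{psi}, so \eqref{conc} is equivalent to $\Xi_n\stackrel p\to0$. Since $\Xi_n$ is a function of $T$, the conditional form of Theorem \ref{main} gives
\[
\E e^{itX_n^*}=\E e^{-itW}\,\E e^{it\Xi_n}+o(1),
\]
along the appropriate subsequences in the lattice case. The characteristic function of $W$ has no zeros, and the equivalence follows.

Under (a) we have $\Delta(x)=o(x^{-1/2})$. Under (b), $\Delta(x)$ is exponentially small by \eqref{key}. In both cases \eqref{varN} implies \eqref{conc}. Under (c), the sum in \eqref{L2} is deterministic, so $\Var\,N=O(n^{2-c})$. It remains to treat (d), for which we need to know that $G$ is smooth.

\begin{Lemma}\label{smooth}
Let $\nabla$ be the forward difference operator. For each $r\ge2$, $|\nabla^rG(n)|\le C_r\,w(n)$, where $w(n)=n!/(n+r-1)!$.
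\end{Lemma}

\begin{proof}
Let $n>s$, $n'=n-s_0-bs_1$ and $n_i=s_1+\Bin(n',V_i)\le n$. Then $G(n)=1+\sum_i\E G(n_i)$. The forward difference in $n$ of $\E f(\Bin(n,q))$ is $q\,\E\nabla f(\Bin(n,q))$. Hence
\[
\nabla^rG(n)=\sum_i\E\big(V_i^r\,\nabla^rG(n_i)\big).
\]
The binomial theorem gives $\E w(\Bin(n',q))\le q^{1-r}w(n')$. Since $w$ is decreasing,
\[
\sum_i\E\big(V_i^rw(n_i)\big)\le w(n')\le(1+C/n)w(n).
\]
By the law of large numbers and Fatou's lemma,
\[
\liminf_{n\to\infty}\frac{\sqrt n}{w(n)}\sum_i\E\frac{V_i^rw(n_i)}{\sqrt{n_i+1}}\ge\E\sum_iV_i^{1/2}>1.
\]
So $w_1(n)=w(n)\big(1-\frac12(n+1)^{-1/2}\big)$ satisfies $\sum_i\E(V_i^rw_1(n_i))\le w_1(n)$ for all $n\ge n_0$, for some $n_0>s$.

Choose $C_r$ such that $D(n)=|\nabla^rG(n)|-C_rw_1(n)\le0$ for $n<n_0$. If $n\ge n_0$ and $D\le0$ below $n$, then $D(n)\le q_nD(n)$, where $q_n=\sum_i\E(V_i^r\one[n_i=n])\le\varrho<1$. By induction, $D(n)\le0$ for all $n$.
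\end{proof}

Let $\tilde G(y)=\E G(\mathrm{Po}(y))$, where $\mathrm{Po}(y)$ is Poisson with mean $y$, and let $\tilde h(x)=e^{-x}\tilde G(e^x)$. Since $G$ is Lipschitz and $G(1)=1$,
\begin{equation}\label{poisson}
|\tilde h(x)-h(x)|\le Ce^{-|x|/2}.
\end{equation}
We have $\tilde G^{(r)}(y)=\E\nabla^rG(\mathrm{Po}(y))$ and $\E w(\mathrm{Po}(y))\le y^{1-r}$. By Lemma \ref{smooth}, every derivative of $\tilde h$ is therefore bounded. The function $\tilde z(x)=\tilde h(x)-\E\tilde h(x-Y)$ is $O(e^{-c|x|})$ and has bounded derivatives of all orders. By interpolation it is a Schwartz function.

Under (d), $\E e^{itY}\ne1$ for $t\ne0$, and $t/(1-\E e^{itY})$ is smooth with polynomially bounded derivatives. Fourier inversion gives a Schwartz function $u$ with $u(x)-\E u(x-Y)=\tilde z'(x)$. The bounded function $v=\tilde h'-u$ satisfies $v(x)=\E v(x-S_j)$ for all $j$, and it tends to zero at $-\infty$. Hence $v=0$, and $\tilde h'$ is a Schwartz function. By \eqref{poisson}, $h(x)=\alpha+O(x^{-r})$ for every $r$. This is the last claim of the theorem, and it implies (a). \qed

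\subsection{Proof of Theorem \ref{counter}}\label{countersec}

Take $b=\infty$, $s=1$ and $s_0=s_1=0$. For $\omega\in(0,1)$, let $2^\omega=\sum_{j\in E}2^{-j}$ be the non-terminating binary expansion. Let $\mathcal V$ equal each of
\[
\mathcal A=(2^{-j})_{j\ge1},\qquad \mathcal B=(2^{-\omega-j})_{j\in E}
\]
with probability $\frac12$. Then $\sum_iV_i^{1/2}<4$ and $\varrho\le\frac23$. So Lemmas \ref{insert}--\ref{variance} and \eqref{poisson} hold uniformly in $\omega$, and $\mu$ is bounded away from $0$ and $\infty$.

The variable $Y$ has atoms at $\ln2$ and $\omega\ln2$. If $\omega$ is irrational, (A1) holds. If $\omega$ is rational with reduced denominator $q$, then $Y$ is lattice with span $(\ln2)/q$. Call $\omega$ \emph{regular} if $2^\omega$ is not a dyadic rational. All rational $\omega$ are regular, and only countably many $\omega$ are not. At a regular point, $\mathcal B$ is a continuous function of $\omega$ in $\ell^1$. The law of $T^n$ is then continuous in total variation for each $n$, since the tree is determined by finitely many moves of balls.

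\begin{Lemma}\label{perturb}
There is an absolute constant $c_1>0$ with the following property. For each rational $\omega_0\in(0,1)$ there is $c_2>0$ such that, for all irrational $\omega>\omega_0$ close enough to $\omega_0$,
\[
\inf_y\Pp\big(|N-y|>c_2n/\sqrt{\ln n}\big)\ge c_1
\]
for some $n=n(\omega)$, where $n(\omega)\to\infty$ as $\omega\downarrow\omega_0$.
\end{Lemma}

\begin{proof}
Here $N=n+\#\{v:n_v\ge2\}$. Poissonizing gives
\[
\tilde h=1+\varphi*U,\qquad \varphi(y)=e^{-y}\big(1-(1+e^y)e^{-e^y}\big)\le e^{-|y|}.
\]
Let $a$ be the span and $h_*$ the periodic limit of $h$ for the parameter $\omega_0$. By \eqref{key}, the Fourier coefficient of $h_*$ at $t\in(2\pi/a)\mathbb Z\setminus\{0\}$ is a fixed nonzero multiple of
\[
\int\varphi(y)e^{-ity}\,dy=\frac{\Gamma(1-it)}{1+it}\neq0 .
\]
So $h_*$ is smooth and not constant. Fix $x_0$ with $h_*'(x_0)\ne0$.

All other quantities refer to $\omega$, and $o(1)$ refers to the limit $\omega\downarrow\omega_0$. Put $\nu=(\omega-\omega_0)\ln2$ and $\lambda=1-\nu/(2\mu)$. Let $P_j$ count those among the first $j$ steps of the walk that come from $\mathcal B$, that is, those outside $(\ln2)\mathbb Z$. Then $\Lambda_j=P_j-S_j/(2\mu)$ is a centred random walk whose steps have uniformly bounded moments of each order. Since $S_j\equiv\nu P_j\pmod a$,
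\begin{equation}\label{cong}
\lambda S_j\equiv\nu\Lambda_j\pmod a.
\end{equation}
As $\omega$ is irrational, $P_j$ and $\Lambda_j$ are functions of $S_j$.

Fix a small $\epsilon_1>0$. Choose $n$ so that $x=\ln n=\epsilon_1\nu^{-2}+O(1)$ and $\lambda x\to x_0$ modulo $a$. Below, $C'$ may depend on $\omega_0$ but not on $\epsilon_1$. We claim that, uniformly for $y\in[x/2,x]$,
\begin{equation}\label{claim}
|h(y)-h_*(\lambda y)|\le C'\epsilon_1+o(1).
\end{equation}

To prove this, fix a large $B$ and let $\tau=\min\{j:S_j\ge y-B\}$. The $U$-measure of unit intervals is bounded uniformly in $\omega$, and $Y$ has uniformly exponential tails. Hence
\[
\tilde h(y)=\E\tilde h(y-S_\tau)+O(e^{-B}),\qquad \Pp\big(y-S_\tau\notin[B/2,B]\big)=O(e^{-cB}).
\]
On $[B/2,B]$, the function $\tilde h$ converges uniformly to its counterpart for $\omega_0$. Indeed, the $j$th term of the series $\varphi*U$ converges uniformly and is at most $e^B\varrho^j$. The counterpart for $\omega_0$ differs from $h_*$ on this interval by an amount that tends to zero as $B\to\infty$. Also, by \eqref{cong},
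\[
y-S_\tau\equiv\lambda y-\nu\Lambda_\tau+(1-\lambda)(y-S_\tau)\pmod a .
\]
Letting first $\omega\downarrow\omega_0$ and then $B\to\infty$, and using \eqref{poisson}, we obtain
\[
h(y)=\E h_*(\lambda y-\nu\Lambda_\tau)+o(1).
\]
Wald's identities give $\E\Lambda_\tau=0$ and $\E\Lambda_\tau^2\le Cx$. Taylor's formula now proves \eqref{claim}.

By \eqref{cong}, \eqref{claim} and another Taylor expansion,
\[
\big\|h(x-S_J)-h_*(\lambda x)+\nu h_*'(\lambda x)\Lambda_J\big\|_4\le C'\epsilon_1+o(1).
\]
The variable inside the norm is a function of $S_J$, so \eqref{var1} applies to it. Using \eqref{L2} and $J\sim\epsilon_0\epsilon_1\nu^{-2}$, we find that
\[
\Xi=\frac{\E N-N}{n\nu h_*'(\lambda x)}\qquad\text{satisfies}\qquad\|\Xi-Q'\|_2\le C'\sqrt{\epsilon_1}+o(1),
\]
where
\[
Q'=\sum_{d(u)<J}M_u\Big(\one[\mathcal V_u=\mathcal B]-\frac{\mathcal H_u}{2\mu}\Big).
\]
This is a martingale sum with $\|Q'\|_2\le C$. The entropy of $\mathcal A$ is $2\ln2$, so the term of the root equals $\pm\mu^{-1}\ln2$ with equal probabilities. By Jensen's inequality, $\E|Q'-y|\ge c_0$ for all $y$. Both $C$ and $c_0>0$ are absolute constants.

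Choose $\epsilon_1$ so small that $\|\Xi-Q'\|_2\le c_0/2$ for $\omega$ near $\omega_0$. Since $\E\Xi=0$, we have for all $y$
\[
\E|\Xi-y|\ge\max(c_0/2,|y|),\qquad \|\Xi-y\|_2\le C+c_0+|y|.
\]
The Paley--Zygmund inequality gives $\Pp(|\Xi-y|>c_0/4)\ge c_1$ for an absolute constant $c_1>0$. Since $\nu\sim\sqrt{\epsilon_1/\ln n}$, the lemma follows.
\end{proof}

We may assume that $\varepsilon_n\ge(\ln n)^{-1/4}$ for large $n$. Let $O_\ell$ be the interior of the set of $\omega\in(0,1)$ for which some $n\ge\ell$ satisfies
\begin{equation}\label{spread}
\inf_y\Pp\big(|N-y|>\sqrt{\varepsilon_n}\,n/\sqrt{\ln n}\big)>c_1/2.
\end{equation}
By Lemma \ref{perturb} and continuity at regular points, every rational $\omega_0$ lies in the closure of $O_\ell$. So each $O_\ell$ is open and dense. By Baire's theorem, $\bigcap_\ell O_\ell$ contains an irrational $\omega$.

For this $\omega$, (A1) holds and \eqref{spread} holds for infinitely many $n$. Theorem \ref{main} and \eqref{psi} give
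\[
K=N\psi(\bm)+O_p\big(n\,m^{-1-1/k}\ln m\big),\qquad \psi(\bm)\asymp m^{-1/k}.
\]
The error term is $o_p(\varepsilon_nn\,m^{-1/2-1/k})$, and $\varepsilon_n=o(\sqrt{\varepsilon_n})$. Hence \eqref{spread} proves Theorem \ref{counter} with $c=c_1/4$. \qed

\end{document}
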